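\documentclass[11pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\V}{{\bf V}}
\newcommand{\bL}{{\bf L}}
\newcommand{\bA}{{\mathbb A}}
\newcommand{\bB}{{\mathbb B}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\cY}{{\mathcal Y}}
\newcommand{\rest}{\restriction}
\newcommand{\forces}{\Vdash}
\newcommand{\cf}{{\rm cf}}
\newcommand{\otp}{{\rm otp}}
\newcommand{\lh}{{\rm lh}}
\newcommand{\rng}{{\rm rng}}
\newcommand{\tp}{{\rm tp}}
\newcommand{\irr}{{\rm irr}}
\newcommand{\hd}{{\rm hd}}
\newcommand{\biort}{{\rm biort}}
\newcommand{\Ult}{{\rm Ult}}
\newcommand{\bi}{{\bar{\imath}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}{Claim}[theorem]
\newtheorem{lemma}[theorem]{Lemma}
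\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}

\theoremstyle{remark}
\newtheorem{conclusion}[theorem]{Conclusion}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}

\title[Irredundance and the spread of free products]{Irredundance and the
spread of free products of Boolean algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We answer a question of Ros{\l}anowski and Shelah by forcing a Boolean algebra
$\bB$ with $(\irr(\bB))^+<s(\bB\circledast\bB)$. Over $\bL$, for any regular
$\kappa$ and without changing cofinalities, we get $\irr(\bB)=\kappa$ and
$s(\bB\circledast\bB)=\kappa^{++}$. The Banach space $C(\Ult(\bB))$ has no
biorthogonal system of size $\kappa^+$, and for $\kappa=\omega$ the algebra is
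superatomic. The jump from $\kappa$ to $\kappa^{++}$ can be placed at any
finite free power. We also show that Martin's Axiom is consistent with
$(\irr(\bB))^+<|\bB|<2^{\aleph_0}$. These results answer several questions of
Koszmider.
\end{abstract}

\maketitle

\section{Introduction}
Every infinite Boolean algebra $\bB$ satisfies
\[\irr(\bB)\leq s(\bB\circledast\bB)\leq|\bB|\leq 2^{\irr(\bB)}.\]
The last inequality comes from McKenzie's theorem that a maximal irredundant
set generates a dense subalgebra (see \cite[4.23]{Kop}). Monk
\cite[Problem 27]{Mo} asked whether the first inequality is always an equality.
Ros{\l}anowski and Shelah \cite[\S 4]{RS} forced an algebra with
$\irr(\bB)=\omega$ and $s(\bB\circledast\bB)=\omega_1$, and they asked whether
either of
\[(\irr(\bB))^+<|\bB|,\qquad\qquad(\irr(\bB))^+<s(\bB\circledast\bB)\]
is consistent. The first was obtained by Brech and Koszmider \cite{BK1}, who
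forced a compact scattered space of weight $\omega_2$ with all finite powers
hereditarily separable. Its clopen algebra has $s(\bB\circledast\bB)=\omega$,
so it does not bear on the second inequality.

Here we prove the consistency of the second inequality, with any regular
cardinal as the irredundance. Over $\bL$, for each regular $\kappa$, there is a
cofinality preserving extension in which for every $0<n<\omega$ some Boolean
algebra $\bA_n$ satisfies
\[\irr(\bA_n^{\circledast n})=\hd(\bA_n^{\circledast n})=
\biort(\bA_n^{\circledast n})=\kappa\quad\mbox{ and }\quad
s(\bA_n^{\circledast(n+1)})=\kappa^{++}=2^\kappa.\]
We do not obtain gaps of more than two cardinals, and Monk's problem in ZFC
remains open.
\medskip

\noindent{\bf Content of the paper:}\qquad In Section 2 we define a forcing
notion which adds a sequence of partial orders on $\kappa^{++}$, and we show
that it preserves cofinalities. In Section 3 each of these orders generates a
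Boolean algebra. The main result, Theorem \ref{main}, says that one can
prescribe which finite free products of these algebras have irredundance
$\kappa$ and which have spread $\kappa^{++}$. The statement displayed above is
Conclusion \ref{powers}. It also answers Questions 3.6 and 3.9 of Koszmider
\cite{Ko2}, on biorthogonal systems in $C(K)$ and the spread of powers of $K$.
In Section 4 we show that for $\kappa>2^{\aleph_0}$ the examples survive every
ccc forcing. Hence Martin's Axiom does not imply $\irr(\bB)=|\bB|$ for algebras
of size less than the continuum. This answers \cite[Question 5.11]{Ko2} and two
of the three parts of \cite[Question 2.6]{Ko2}.
\medskip

\noindent{\bf Notation:}\qquad We use the conventions of \cite{RS}. In
particular, $p\leq q$ means that the condition $q$ is {\em stronger} than $p$.

\begin{notation}
\begin{enumerate}
\item A forcing notion is $\kappa$--complete if increasing sequences of length
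less than $\kappa$ have upper bounds. Names carry a dot.
\item If $w$ is a set of ordinals and $\zeta<\otp(w)$, then $w(\zeta)$ is the
$\zeta$-th element of $w$. The length and the range of a sequence $s$ are
$\lh(s)$ and $\rng(s)$.
\item We write $\circledast$ for the free product, $\bB^{\circledast n}$ for
the free product of $n$ copies of $\bB$, and $\Ult(\bB)$ for the Stone space of
$\bB$. For a compact space $K$, $C(K)$ is the Banach space of continuous real
functions on $K$.
\end{enumerate}
\end{notation}

\noindent{\bf The invariants:}\qquad A set $Y\subseteq\bB$ is {\em irredundant}
if no $y\in Y$ lies in the subalgebra generated by $Y\setminus\{y\}$. It is
{\em ideal--independent} if no $y\in Y$ lies in the ideal generated by
$Y\setminus\{y\}$. A well ordered sequence in $\bB$ is {\em left--separated} if
no term lies in the ideal generated by the later terms. The suprema of the
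sizes of such objects are, respectively, the irredundance $\irr(\bB)$, the
spread $s(\bB)$ and the hereditary density $\hd(\bB)$. The last two equal the
spread and the hereditary density of $\Ult(\bB)$; see \cite{Mo}.

A {\em biorthogonal system} in a Banach space is a family of pairs
$(f_\xi,f^*_\xi)$ of vectors and bounded functionals with $f^*_\xi(f_\xi)=1$
and $f^*_\xi(f_\eta)=0$ for $\eta\neq\xi$. We write $\biort(\bB)$ for the
supremum of the sizes of biorthogonal systems in $C(\Ult(\bB))$. If $Y$ is
irredundant and $y\in Y$, then some two ultrafilters differ on $y$ and agree on
$Y\setminus\{y\}$. The differences of the corresponding point evaluations give
a biorthogonal system. Thus
\[s(\bB)\leq\irr(\bB)\leq\biort(\bB)\qquad\mbox{and}\qquad
s(\bB)\leq\hd(\bB).\]

\section{Forcing partial orders on $\kappa^{++}$}
In this section we define the forcing notion and prove the two lemmas on which
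everything else rests: one amalgamates conditions and the other reflects them
into models.

The working parts of our conditions descend from those of Baumgartner and
Shelah \cite{BS}. The idea of putting one copy of a condition below another
appears in \cite{RS} and, on $\omega_2$, in \cite{BK1}. In place of a function
with the property $\Delta$ we use models as side conditions, a method of
Todor\v{c}evi\'c \cite{To1}. Our version is close to that of Koszmider
\cite{Ko1}, with eventually different functions doing the work of his morass.
Side conditions are also used for scattered spaces of width $\kappa$ and height
$\kappa^{++}$ in the preprint of Mota and Weiss \cite{MW}. No result of these
papers is needed below.

Until the end of the paper we fix an infinite cardinal $\kappa$, put
$\lambda=\kappa^{++}$, and assume that the ground model $\V$ satisfies
\begin{enumerate}
\item[$(\boxdot_\kappa)$] $\kappa^{<\kappa}=\kappa$, and there are functions
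$g_\alpha:\kappa^+\longrightarrow\kappa$ (for $\alpha<\lambda$), any two of
which agree only on a bounded subset of $\kappa^+$.
\end{enumerate}
Such functions are given by the cofinal branches of a $\kappa^+$--Kurepa tree,
once each level is enumerated in type at most $\kappa$. So in $\bL$ the
statement $(\boxdot_\kappa)$ holds for every regular $\kappa$ (see
\cite[Chapters III, IV]{De}).

We fix the $g_\alpha$'s and surjections
$\pi_\alpha:\kappa^+\longrightarrow\alpha+1$ (for $\alpha<\lambda$). We also
fix a family $\cS$ of finite subsets of $\omega$ which contains all singletons
and is closed under subsets.

\begin{definition}
\label{good}
A set $X\subseteq\lambda$ of size $\kappa$ is {\em good} if
\begin{enumerate}
\item[(a)] $\delta_X=X\cap\kappa^+$ is an ordinal,
\item[(b)] $X\cap(\alpha+1)=\pi_\alpha[\delta_X]$ for all $\alpha\in X$,
\item[(c)] if $\delta_X\leq\nu<\kappa^+$, then $\alpha\mapsto g_\alpha(\nu)$ is
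one-to-one on $X$.
\end{enumerate}
Let $\chi$ be a sufficiently large regular cardinal. A model
$M\prec(\cH(\chi),\in)$ is {\em suitable} if $|M|=\kappa$, $\kappa+1\subseteq
M$, $M$ is closed under sequences of length less than $\kappa$, and $M$
contains $\cS$ and $\langle g_\alpha,\pi_\alpha:\alpha<\lambda\rangle$.
\end{definition}

As $\kappa^{<\kappa}=\kappa$, the cardinal $\kappa$ is regular and each element
of $\cH(\chi)$ belongs to a suitable model. An element of a suitable model $M$
which has size at most $\kappa$ is a subset of $M$.

\begin{proposition}
\label{goodfacts}
\begin{enumerate}
\item If $X,Y$ are good and $\delta_X\leq\delta_Y$, then $X\cap Y$ is an
initial segment of $X$.
\item If $M$ is suitable, then $M\cap\lambda$ is good and
$\cf(M\cap\kappa^+)=\kappa$.
\end{enumerate}
\end{proposition}

\begin{proof}
1) For $\alpha\in X\cap Y$ we have
$X\cap(\alpha+1)=\pi_\alpha[\delta_X]\subseteq\pi_\alpha[\delta_Y]\subseteq Y$.

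2) Clauses (a), (b) follow from elementarity and $\kappa\subseteq M$. For (c),
if $\alpha,\beta\in M\cap\lambda$ are distinct, then a strict bound for the set
where $g_\alpha,g_\beta$ agree lies in $M\cap\kappa^+$. The cofinality is
$\kappa$ because $M$ is closed under shorter sequences.
\end{proof}

\begin{definition}
\label{system}
\begin{enumerate}
\item A {\em system} on a set $w\subseteq\lambda$ is a sequence
$\langle\preceq_i:i<\omega\rangle$ of (reflexive) partial orders on $w$ such
that
\begin{enumerate}
\item[(a)] $\alpha\preceq_i\beta$ implies $\alpha\leq\beta$,
\item[(b)] $\{i<\omega:\alpha\preceq_i\beta\}\in\cS$ for distinct
$\alpha,\beta\in w$.
\end{enumerate}
\item The system {\em respects} a set $X\subseteq\lambda$ if for all $i<\omega$
and $\gamma\in w$ the set $\{\beta\in X\cap w:\gamma\preceq_i\beta\}$ is empty
or has a $\preceq_i$--least element.
\end{enumerate}
\end{definition}

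\begin{proposition}
\label{respect}
Let a system on $w$ be given.
\begin{enumerate}
\item It respects $X$ if and only if whenever $\gamma\preceq_i\beta_0,\beta_1$
and $\beta_0,\beta_1\in X\cap w$, there is $\beta\in X\cap w$ with
$\gamma\preceq_i\beta\preceq_i\beta_0,\beta_1$.
\item If it respects $v\subseteq w$, and its restriction to $v$ respects $X$,
then it respects $X\cap v$.
\item It respects every initial segment of $w$.
\end{enumerate}
\end{proposition}

\begin{proof}
1) For the nontrivial direction take as $\beta_0$ the smallest ordinal of
$\{\beta\in X\cap w:\gamma\preceq_i\beta\}$. By \ref{system}(1a), whatever
$\beta_1$ is, the resulting $\beta$ equals $\beta_0$.

2) If $\gamma'$ is the $\preceq_i$--least element of $v$ above $\gamma$, then
the same elements of $v$ are $\preceq_i$--above $\gamma$ and $\gamma'$.

3) If $\gamma$ is in the segment, it is the required least element. Otherwise
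no element of the segment is above $\gamma$.
\end{proof}

\begin{definition}
\label{forcing}
We define a forcing notion $\bP$.
\smallskip

\noindent{\bf A condition} is a triple
$p=(w^p,\langle\preceq^p_i:i<\omega\rangle,\cX^p)$ such that
\begin{enumerate}
\item[(a)] $w^p\subseteq\lambda$, $|w^p|<\kappa$, and
$\langle\preceq^p_i:i<\omega\rangle$ is a system on $w^p$,
\item[(b)] $\cX^p$ is a family of fewer than $\kappa$ good sets,
\item[(c)] $p$ (that is, its system) respects every $X\in\cX^p$.
\end{enumerate}
{\bf The order:} $p\leq q$ if and only if $w^p\subseteq w^q$,
$\cX^p\subseteq\cX^q$, each $\preceq^p_i$ is the restriction of $\preceq^q_i$
to $w^p$, and $q$ respects $w^p$.
\end{definition}

The order is transitive by \ref{respect}(2). Note that $\bP$ belongs to every
suitable model.

\begin{proposition}
\label{basic}
\begin{enumerate}
\item $\bP$ is $\kappa$--complete.
\item Let $p\in\bP$ and $v\subseteq\lambda$, $|v|<\kappa$. If we add the points
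of $v\setminus w^p$ to $w^p$ and make each of them incomparable with all other
points in all the orders, we get a condition stronger than $p$.
\item If $M$ is suitable and $p\in\bP\cap M$, then adding $M\cap\lambda$ to
$\cX^p$ gives a condition $p^M\geq p$.
\end{enumerate}
\end{proposition}

\begin{proof}
1) Take coordinatewise unions. The criterion in \ref{respect}(1) passes to
increasing unions of systems, so the result is a condition and an upper bound.

2) The set of points above an old point is unchanged, and the only point above
a new point is that point itself.

3) We have $w^p\subseteq M$, so $p$ respects $M\cap\lambda$.
\end{proof}

\begin{definition}
\label{aligned}
\begin{enumerate}
\item Conditions $p,q$ are {\em isomorphic over} $R\subseteq w^p\cap w^q$ if
$\otp(w^p)=\otp(w^q)$ and the increasing bijection from $w^p$ onto $w^q$ fixes
each point of $R$ and carries each $\preceq^p_i$ onto $\preceq^q_i$. Nothing is
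required of $\cX^p,\cX^q$.
\item A sequence $\langle p_k:k<\vartheta\rangle$ of conditions, where
$\vartheta<\kappa$, is {\em aligned with root $R$} if for each $l<\vartheta$ we
have $R\subseteq w^{p_l}$, $p_l$ respects $R$, and:
\begin{enumerate}
\item[$(\alpha)$] for $k<l$, $w^{p_k}\cap w^{p_l}=R$ and $p_k,p_l$ are
isomorphic over $R$,
\item[$(\beta)$] for $k<l$ and $\zeta<\otp(w^{p_l})$,
$w^{p_k}(\zeta)\leq w^{p_l}(\zeta)$,
\item[$(\gamma)$] for $k<l$ and $X\in\cX^{p_k}$, $X\cap w^{p_l}\subseteq R$,
\item[$(\delta)$] for $X\in\cX^{p_l}$ and $w_{<l}=\bigcup_{k<l}w^{p_k}$, the
set $X\cap w_{<l}$ is a subset of $R$ or an initial segment of $w_{<l}$.
\end{enumerate}
For such a sequence and $\beta=w^{p_0}(\zeta)$ we write
$\beta^k=w^{p_k}(\zeta)$.
\end{enumerate}
\end{definition}

The next lemma amalgamates an aligned sequence according to an arbitrary system
on its index set.

\begin{lemma}
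\label{amalgam}
Let $\langle p_k:k<\vartheta\rangle$ be aligned with root $R$, where
$0<\vartheta<\kappa$, and let $\langle\sqsubseteq_i:i<\omega\rangle$ be a
system on $\vartheta$. Then the $p_k$'s have an upper bound $q$ with
$w^q=\bigcup_{k<\vartheta}w^{p_k}$ such that
\begin{enumerate}
\item[$(\otimes)$] for all $i<\omega$ and $\alpha\in w^q$ there are
$k<\vartheta$ and $A,A'\subseteq w^{p_0}$ such that for every $l<\vartheta$
\[\{\beta\in w^{p_0}:\alpha\preceq^q_i\beta^l\}=
\begin{cases}A&\mbox{if }k\sqsubseteq_i l,\\ A'&\mbox{otherwise.}\end{cases}\]
\end{enumerate}
In particular (let each $\sqsubseteq_i$ be equality), the terms of an aligned
sequence are compatible.
\end{lemma}

\begin{proof}
Write $w=w^{p_0}$ and $\preceq_i$ for $\preceq^{p_0}_i$. Put
$\cX^q=\bigcup_{k<\vartheta}\cX^{p_k}$. For $\gamma,\beta\in w$ and
$k,l<\vartheta$ declare that $\gamma^k\preceq^q_i\beta^l$ if at least one of
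the following holds:
\begin{enumerate}
\item[(I)] $k\sqsubseteq_i l$ and $\gamma\preceq_i\beta$,
\item[(II)] $\gamma\preceq_i\tau\preceq_i\beta$ for some $\tau\in R$.
\end{enumerate}
Only the points of $R$ have more than one representation. If $\gamma$ or
$\beta$ is in $R$, then ``(I) or (II)'' is equivalent to
$\gamma\preceq_i\beta$, so the definition is unambiguous. The same equivalence
holds when $k=l$, so $\preceq^q_i$ restricted to $w^{p_l}$ is
$\preceq^{p_l}_i$.

\begin{claim}
$\langle\preceq^q_i:i<\omega\rangle$ is a system on $w^q$.
\end{claim}

\noindent{\em Proof of the claim:}\quad Both clauses imply
$\gamma\preceq_i\beta$. So two consecutive steps compose to a step of type (II)
if one of them is of type (II), and to a step of type (I) otherwise. This gives
transitivity. In case (I) we have $k\leq l$, so
$\gamma^k\leq\gamma^l\leq\beta^l$ by \ref{aligned}$(\beta)$. In case (II) we
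have $\gamma^k\leq\tau\leq\beta^l$. This gives \ref{system}(1a) and
antisymmetry.

For \ref{system}(1b) let $\gamma^k\neq\beta^l$ and
$S=\{i:\gamma^k\preceq^q_i\beta^l\}$. If $\gamma\neq\beta$, then
$S\subseteq\{i:\gamma\preceq_i\beta\}\in\cS$. If $\gamma=\beta$, then
$\gamma\notin R$ and $k\neq l$. Hence (II) fails and
$S=\{i:k\sqsubseteq_i l\}\in\cS$.

\begin{claim}
\label{copies}
$q$ satisfies $(\otimes)$ and respects each $w^{p_l}$.
\end{claim}

\noindent{\em Proof of the claim:}\quad For $\alpha=\gamma^k$ take
\[A=\{\beta\in w:\gamma\preceq_i\beta\},\qquad
A'=\{\beta\in w:(\exists\tau\in R)(\gamma\preceq_i\tau\preceq_i\beta)\}.\]
Then $(\otimes)$ holds by definition. The set $A$ has the least element
$\gamma$. Since $p_0$ respects $R$, the set $A'$ is empty or has a least
element. So $q$ respects $w^{p_l}$.

\begin{claim}
$q$ respects each $X\in\cX^{p_l}$, $l<\vartheta$.
\end{claim}

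\noindent{\em Proof of the claim:}\quad By \ref{copies} and \ref{respect}(2),
$q$ respects $X\cap w^{p_l}$. By \ref{aligned}$(\gamma)$,
\[X\cap w^q=(X\cap w^{p_l})\cup(X\cap w_{<l}).\]
If $X\cap w_{<l}\subseteq R$, we are done. Otherwise $l>0$, so
$R\subseteq w_{<l}$, and $X\cap w_{<l}$ is an initial segment of $w_{<l}$.

Fix $i<\omega$ and $\gamma^k\in w^q$. If $\gamma^k\in X$, it is the least
element of $X$ above itself, so assume $\gamma^k\notin X$. Suppose that
$\gamma^k\preceq^q_i\beta^{l'}\in X$ with $l'<l$. If $k\leq l'$, then
$\gamma^k\in w_{<l}$ and $\gamma^k\leq\beta^{l'}$, which would put $\gamma^k$
in $X$. Hence $k>l'$ and (I) fails. So there is $\tau\in R$ with
$\gamma^k\preceq^q_i\tau\preceq^q_i\beta^{l'}$. As $\tau\in w_{<l}$ and
$\tau\leq\beta^{l'}$, we get $\tau\in X\cap R\subseteq X\cap w^{p_l}$.

Thus every element of $X\cap w^q$ above $\gamma^k$ lies above an element of
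$X\cap w^{p_l}$ which is above $\gamma^k$. If there are any, the least element
of $X\cap w^{p_l}$ above $\gamma^k$ is therefore as required.
\smallskip

The three claims show that $q$ is a condition stronger than every $p_l$.
\end{proof}

\begin{lemma}
\label{reflect}
Suppose that $M$ is suitable, $D\in M$, $q\in D\subseteq\bP$,
$M\cap\lambda\in\cX^q$ and $\vartheta<\kappa$. Then there are $p_k\in D\cap M$
(for $k<\vartheta$) such that $\langle p_k:k<\vartheta\rangle$ followed by $q$
is aligned with root $R=w^q\cap M$.
\end{lemma}

\begin{proof}
Note that $R\in M$ and that $q$ respects $R$. Let $\delta=M\cap\kappa^+$ and
$\cY=\{X\in\cX^q:\delta_X<\delta\}$. Since $\cf(\delta)=\kappa$, there is
$\nu<\delta$ with $\delta_X\leq\nu$ for all $X\in\cY$. Put
\[C=\{g_\beta(\nu):\beta\in w^q\},\qquad
Z=\Big\{\alpha\in M\cap\bigcup\cY:g_\alpha(\nu)\in C\Big\}.\]
By \ref{good}(c) we have $|Z|\leq|\cY|\cdot|C|<\kappa$. So $C$ and $Z$ are
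subsets of $M$ of size less than $\kappa$, and both belong to $M$. For
$\zeta<\otp(w^q)$ let $\sigma_\zeta$ be the least ordinal in $M$ greater than
$w^q(\zeta)$; it exists as $\lambda\in M$. The sequence of the $\sigma_\zeta$'s
is in $M$ too.

Let $E$ be the set of all $r\in D$ such that
\begin{enumerate}
\item[(i)] $R\subseteq w^r$ and $r$ is isomorphic to $q$ over $R$,
\item[(ii)] $w^r(\zeta)<\sigma_\zeta$ for all $\zeta<\otp(w^q)$,
\item[(iii)] $g_\alpha(\nu)\in C$ for all $\alpha\in w^r$, and
$(w^r\setminus R)\cap Z=\emptyset$.
\end{enumerate}
Clause (i) refers to $q$ only through $R$, the ordinal $\otp(w^q)<\kappa$, the
positions of the points of $R$ in $w^q$, and the function
$(\zeta,\zeta')\mapsto\{i:w^q(\zeta)\preceq^q_i w^q(\zeta')\}\in\cS$ on pairs
$\zeta<\zeta'$. All of these are in $M$, so $E\in M$. Also $q\in E$, because
$Z\subseteq M$.

\begin{claim}
\label{onemore}
If $l<\kappa$ and $\langle p_k:k<l\rangle$ is a sequence of members of
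$E\cap M$ which is aligned with root $R$, then it remains so after appending
$q$.
\end{claim}

\noindent{\em Proof of the claim:}\quad The set $w^{p_k}$ and all members of
$\cX^{p_k}$ are subsets of $M$. Together with (i), this gives clauses
$(\alpha)$ and $(\gamma)$ of \ref{aligned}. An ordinal in $M$ below
$\sigma_\zeta$ is at most $w^q(\zeta)$, so (ii) gives $(\beta)$.

For $(\delta)$ let $X\in\cX^q$. If $\delta_X\geq\delta$, then $X\cap M$ is an
initial segment of $M\cap\lambda$ by \ref{goodfacts}. As $w_{<l}\subseteq M$,
the set $X\cap w_{<l}$ is an initial segment of $w_{<l}$. If $X\in\cY$ and
$\alpha\in X\cap w^{p_k}$, then $\alpha\in Z$ by the first half of (iii), and
so $\alpha\in R$ by the second half. The claim is proved.
\smallskip

Now choose $p_l\in E\cap M$ by induction on $l<\vartheta$, keeping the sequence
aligned with root $R$. This property is preserved at limit stages. At stage $l$
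the sequence $\langle p_k:k<l\rangle$ belongs to $M$. By \ref{onemore} some
member of $E$, namely $q$, can be appended to it, and by elementarity so can
some $p_l\in E\cap M$. At the end apply \ref{onemore} once more.
\end{proof}

\begin{theorem}
\label{preserve}
$\bP$ satisfies the $\lambda$--cc and preserves all cofinalities.
\end{theorem}

\begin{proof}
Let $\langle p_\xi:\xi<\lambda\rangle\subseteq\bP$. We have
$(\kappa^+)^{<\kappa}=\kappa^+$, and the systems of conditions have at most
$\kappa$ isomorphism types. So by the $\Delta$--lemma we may assume that the
sets $w^{p_\xi}$ form a $\Delta$--system with root $R$, that $R$ is an initial
segment of each of them, that $w^{p_\xi}\setminus R$ lies below
$w^{p_\eta}\setminus R$ for $\xi<\eta$, and that the conditions are isomorphic
over $R$. They respect $R$ by \ref{respect}(3).

The sets $u_\xi=\bigcup\cX^{p_\xi}$ have size at most $\kappa$. Choose
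$\eta\geq\kappa^+$ such that $w^{p_\eta}\setminus R$ is disjoint from
$\bigcup_{\xi<\kappa^+}u_\xi$, and then $\xi<\kappa^+$ such that
$w^{p_\xi}\setminus R$ is disjoint from $u_\eta$. The pair
$\langle p_\xi,p_\eta\rangle$ is aligned, so its terms are compatible by
\ref{amalgam}. This proves the chain condition.

In view of \ref{basic}(1), it remains to show that $\kappa^+$ stays regular.
Suppose $p\forces\dot{f}:\kappa\longrightarrow(\kappa^+)^{\V}$, and take a
suitable $M$ containing $p$ and $\dot{f}$. Let $\zeta<\kappa$ and let
$q\geq p^M$ force $\dot{f}(\zeta)=\xi$. The set $D$ of conditions deciding
$\dot{f}(\zeta)$ is in $M$. By \ref{reflect} and \ref{amalgam}, $q$ is
compatible with a member of $D\cap M$, and hence $\xi\in M$. So $p^M$ forces
that the range of $\dot{f}$ is contained in the ordinal
$M\cap\kappa^+<\kappa^+$.
\end{proof}

\section{Spread and irredundance of free products}
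We now turn the generic orders into Boolean algebras. Large spread comes
directly from \ref{system}(1b), much as the failure of the ccc in a product
comes from two disjoint graphs in Galvin \cite{Ga}. The upper bounds need more
work. The six conditions amalgamated in \cite[\S 4]{RS} consist of one
distinguished condition and three groups of its copies. Definition \ref{star}
extends that configuration to any number of groups.

Let $G\subseteq\bP$ be generic over $\V$ and let
${\preceq_i}=\bigcup_{p\in G}\preceq^p_i$. By \ref{basic}(2) this is a system
on $\lambda$. By the definition of the order of $\bP$ and \ref{respect}(1), it
respects $w^p$ for every $p\in G$.

\begin{definition}
\begin{enumerate}
\item For $i<\omega$ and $\beta<\lambda$ put
$x^i_\beta=\{\gamma<\lambda:\gamma\preceq_i\beta\}$. Let $\bB_i$ be the algebra
of subsets of $\lambda$ generated by $\{x^i_\beta:\beta<\lambda\}$.
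\item For $\bi=\langle i_0,\ldots,i_{d-1}\rangle$, $0<d<\omega$, let
$\bB_\bi=\bB_{i_0}\circledast\ldots\circledast\bB_{i_{d-1}}$. We identify it
with the algebra of subsets of $\lambda^d$ generated by the boxes
$b_0\times\ldots\times b_{d-1}$, where $b_e\in\bB_{i_e}$.
\item An {\em $\cS$--product} is a direct product of finitely many (and at
least one) algebras $\bB_\bi$, each with $\rng(\bi)\in\cS$.
\end{enumerate}
\end{definition}

\begin{proposition}
\label{lower}
In $\V[G]$:
\begin{enumerate}
\item each $\bB_\bi$ has size $\lambda$ and has $\kappa$ pairwise disjoint
nonzero elements,
\item if $\rng(\bi)\notin\cS$, then $\bB_\bi$ has an ideal--independent subset
of size $\lambda$,
\item if $\kappa=\omega$, then each $\bB_\bi$ is superatomic.
\end{enumerate}
\end{proposition}

\begin{proof}
1) It is enough to consider $\bB_i$. Its generators are distinct, since
$\max(x^i_\beta)=\beta$. Given $p\in\bP$ and $\gamma\in\kappa\setminus w^p$,
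apply \ref{basic}(2) with $v=\gamma+1$. The resulting condition forces
$x^i_\gamma=\{\gamma\}$. By density this equality holds for unboundedly many
$\gamma<\kappa$.

2) Let $y_\beta=x^{i_0}_\beta\times\ldots\times x^{i_{d-1}}_\beta$. By
\ref{system}(1b), and because $\cS$ is closed under subsets, the point
$(\gamma,\ldots,\gamma)$ is in $y_\beta$ exactly when $\gamma=\beta$.

3) Finite products of scattered spaces are scattered, so it is enough to show
that $\Ult(\bB_i)$ is scattered. At most one ultrafilter contains no generator.
For any other ultrafilter $\cU$ let $\alpha=\alpha(\cU)$ be the least ordinal
with $x^i_\alpha\in\cU$. Given $\beta<\lambda$, take $p\in G$ with
$\alpha,\beta\in w^p$. As $w^p$ is respected,
\[x^i_\alpha\cap x^i_\beta=
\bigcup\{x^i_\tau:\tau\in w^p\ \&\ \tau\preceq_i\alpha,\beta\},\]
and this union is finite. By the minimality of $\alpha$ it follows that
$x^i_\beta\in\cU$ if and only if $\alpha\preceq_i\beta$. So $\alpha(\cU)$
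determines $\cU$. In any set of at least two ultrafilters, the one with the
least value $\alpha(\cU)$ is therefore isolated by $x^i_{\alpha(\cU)}$.
\end{proof}

\begin{definition}
\label{star}
\begin{enumerate}
\item For $\gamma<\lambda$ and
$\bar\beta=\langle\beta(h):h<m\rangle\in\lambda^m$, $m<\omega$, let
\[\tp_i(\gamma,\bar\beta)=\{h<m:\gamma\preceq_i\beta(h)\}.\]
\item Let $\bar S=\langle S_1,\ldots,S_N\rangle\in\cS^N$, $0<N<\omega$. Tuples
$\bar\beta_0,\ldots,\bar\beta_N\in\lambda^m$ form an {\em $\bar S$--star} if for
all $i<\omega$ and $\gamma<\lambda$ there is $a'\subseteq m$ such that, for all
but at most one $j\in\{1,\ldots,N\}$,
\[\tp_i(\gamma,\bar\beta_j)=
\begin{cases}\tp_i(\gamma,\bar\beta_0)&\mbox{if }i\in S_j,\\
a'&\mbox{if }i\notin S_j.\end{cases}\]
\item $(\star)$ is the following statement: for all $N,\bar S,m$ as above and
every sequence $\langle\bar\beta_\xi:\xi<\kappa^+\rangle$ in $\lambda^m$, there
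are $\xi_0<\kappa^+$ and $\xi_1,\ldots,\xi_N\in(\xi_0,\kappa^+)$ such that
$\bar\beta_{\xi_0},\ldots,\bar\beta_{\xi_N}$ form an $\bar S$--star.
\end{enumerate}
\end{definition}

In this section we need only $(\star)$. For use in Section 4 we produce a whole
tree of stars.

\begin{theorem}
\label{tree}
The following holds in $\V[G]$. Let $\bar S\in\cS^N$, $0<N<\omega$, and let $T$
be the set of all sequences of length less than $\rho$ with terms in
$\{1,\ldots,N\}$, where $\rho\geq2$ is an ordinal and $|T|<\kappa$. Let
$m<\omega$ and $\bar\beta_\xi\in\lambda^m$ for $\xi<\kappa^+$. Then there are
ordinals $\xi_s<\kappa^+$ (for $s\in T$) such that
\begin{enumerate}
\item $\xi_s<\xi_t$ whenever $s\subsetneq t$,
\item if $s,t_1,\ldots,t_N\in T$ and $s^\frown\langle j\rangle\subseteq t_j$ for
each $j$, then the tuples
$\bar\beta_{\xi_s},\bar\beta_{\xi_{t_1}},\ldots,\bar\beta_{\xi_{t_N}}$ form an
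$\bar S$--star.
\end{enumerate}
In particular (take $\rho=2$), $(\star)$ holds in $\V[G]$.
\end{theorem}

\begin{proof}
By $\kappa$--completeness $T\in\V$. Work in $\V$. Enumerate $T$ without
repetitions as $\langle s_k:k<\vartheta\rangle$, $\vartheta<\kappa$, so that
shorter sequences come first. For $s,t\in T$ put
\[s\sqsubseteq_i t\quad\Longleftrightarrow\quad s=t\ \mbox{ or }\
\big(s\subsetneq t\ \&\ i\in S_{t(\lh(s))}\big).\]
This relation is transitive, because $s\subsetneq t\subseteq u$ implies
$u(\lh(s))=t(\lh(s))$. For $s\neq t$ the set $\{i:s\sqsubseteq_i t\}$ is empty
or is one of the $S_j$'s. So, identifying $s_k$ with $k$, we have a system on
$\vartheta$.

Let $p$ force that $\langle\dot{\bar\beta}_\xi:\xi<\kappa^+\rangle$ is a
sequence in $\lambda^m$. Take a suitable $M$ containing $p$ and the set
\[F=\{(r,\xi,\bar\beta)\in\bP\times\kappa^+\times\lambda^m:
r\forces\dot{\bar\beta}_\xi=\bar\beta\},\]
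and let $\delta=M\cap\kappa^+$. By \ref{basic} there is $q\geq p^M$ which
decides $\dot{\bar\beta}_\delta$ and is such that $w^q$ contains $\delta$ and
all terms of the decided value. Say $\delta=w^q(\zeta_*)$ and the value is
$\langle w^q(\zeta_h):h<m\rangle$. Let $D$ be the set of all $r\geq p$ such that
$\otp(w^r)=\otp(w^q)$ and
\[\big(r,\ w^r(\zeta_*),\ \langle w^r(\zeta_h):h<m\rangle\big)\in F.\]
Then $q\in D\in M$. Take $\langle p_k:k<\vartheta\rangle$ from \ref{reflect} and
put $\xi_{s_k}=w^{p_k}(\zeta_*)$. Since $\delta\notin M$, the position $\zeta_*$
is not that of a point of the root. So these ordinals strictly increase with
$k$, which gives (1). Let $q^*$ be the upper bound of the $p_k$'s given by
\ref{amalgam} for the system defined above. Then $q^*\geq p$, and it suffices
to show that $q^*$ forces (2).

Assume $q^*\in G$, so that
$\bar\beta_{\xi_{s_k}}=\langle w^{p_k}(\zeta_h):h<m\rangle$. Fix $i<\omega$ and
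$\gamma<\lambda$. The set $\{\beta\in w^{q^*}:\gamma\preceq_i\beta\}$ is empty,
or it is the set of points of $w^{q^*}$ above some $\alpha\in w^{q^*}$. In
either case (using \ref{amalgam}$(\otimes)$ in the second) there are $u\in T$
and $a,a'\subseteq m$ such that for all $t\in T$
\[\tp_i(\gamma,\bar\beta_{\xi_t})=
\begin{cases}a&\mbox{if }u\sqsubseteq_i t,\\ a'&\mbox{otherwise.}\end{cases}\]
Let $s,t_1,\ldots,t_N$ be as in (2). There are three possibilities.
\smallskip

\noindent{\sc Case A:}\quad $u=s$. The type at $s$ is $a$. The type at $t_j$ is
$a$ if $i\in S_j$, and $a'$ otherwise.
\smallskip

\noindent{\sc Case B:}\quad $u\subsetneq s$. Then $t_j(\lh(u))=s(\lh(u))$ for
all $j$, so the type at each $t_j$ equals the type at $s$.
\smallskip

\noindent{\sc Case C:}\quad $u\not\subseteq s$. Then $u\subseteq t_j$ for at
most one $j$. The type is $a'$ at $s$ and at all the other $t_j$'s.
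\smallskip

\noindent In each case the demand of \ref{star}(2) is met. (In Case B the type
at $s$ serves as the set called $a'$ there.)
\end{proof}

\begin{theorem}
\label{upper}
Work in $\V[G]$, or in any cardinal preserving extension of it which satisfies
$(\star)$. Let $\bA$ be an $\cS$--product.
\begin{enumerate}
\item For every sequence $\langle f_\xi:\xi<\kappa^+\rangle$ in $C(\Ult(\bA))$
and every $\varepsilon>0$, some $f_\xi$ is at distance less than $\varepsilon$
from the linear span of $\{f_\eta:\xi<\eta<\kappa^+\}$.
\item $s(\bA)=\irr(\bA)=\hd(\bA)=\biort(\bA)=\kappa$.
\end{enumerate}
\end{theorem}

\begin{proof}
1) Let $\bA=\prod_{n<n^*}\bB_{\bi_n}$, $d_n=\lh(\bi_n)$ and $d=\max_n d_n$. We
view $\bA$ as an algebra of subsets of the disjoint union $\Lambda$ of the sets
$\lambda^{d_n}$. Then $C(\Ult(\bA))$ is the closure, in the supremum norm, of
the $\bA$--measurable functions on $\Lambda$ with finitely many values, all
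rational. Each such function involves only finitely many generators. So for
some $m<\omega$, $\bar\beta\in\lambda^m$ and rational valued functions $\Phi_n$
on $\cP(m)^{d_n}$, it is given on the $n$-th summand of $\Lambda$ by
\[\langle\gamma_e:e<d_n\rangle\ \longmapsto\
\Phi_n\big(\langle\tp_{\bi_n(e)}(\gamma_e,\bar\beta):e<d_n\rangle\big).
\tag{$\boxplus$}\]

Let $\cT=\bigcup_{n<n^*}\cP(\rng(\bi_n))$, a finite subfamily of $\cS$. By
downward induction on $|W|$ choose integers $c_W$ (for $W\in\cT$) such that
\[\sum\{c_S:W\subseteq S\in\cT\}=1\qquad\mbox{for every }W\in\cT.\]

\begin{claim}
\label{moebius}
If $U\in\cT$ and $\varphi:\cP(U)\longrightarrow{\mathbb R}$, then
$\sum_{S\in\cT}c_S\,\varphi(S\cap U)=\varphi(U)$.
\end{claim}

\noindent{\em Proof of the claim:}\quad For $W\subseteq U$ let $\varphi_W$ be
the characteristic function of $\{U':W\subseteq U'\subseteq U\}$. For
$\varphi=\varphi_W$ both sides equal $1$. These functions form a basis of
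${\mathbb R}^{\cP(U)}$, and both sides are linear in $\varphi$.
\smallskip

Put $c=\sum_{S\in\cT}|c_S|$. For each $\xi$ choose $f'_\xi$ of the form
$(\boxplus)$, with a tuple $\bar\beta_\xi$, such that
$\|f_\xi-f'_\xi\|<\varepsilon/(2+2c)$. There are countably many possibilities
for $m$ and $\langle\Phi_n:n<n^*\rangle$, so after passing to a subsequence we
may assume that they do not depend on $\xi$. Let $b$ bound all the $|\Phi_n|$,
and take an integer $\ell>0$ with $2bcd/\ell<\varepsilon/2$. Let
$\bar S=\langle S_1,\ldots,S_N\rangle$ list each member of $\cT$ exactly $\ell$
times. Let $\xi_0,\ldots,\xi_N$ be given by $(\star)$, and put
\[v=f'_{\xi_0}-\frac1\ell\sum_{j=1}^N c_{S_j}f'_{\xi_j}.\]

Consider a point $z=\langle\gamma_e:e<d_n\rangle$ of the $n$-th summand, and let
$U=\rng(\bi_n)$. For $e<d_n$ let
$a_e=\tp_{\bi_n(e)}(\gamma_e,\bar\beta_{\xi_0})$, and let $a'_e$ be the set
provided by \ref{star}(2) for $\bi_n(e)$ and $\gamma_e$. For $W\subseteq U$ let
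$\varphi(W)$ be the value of $\Phi_n$ at the sequence whose $e$-th term is $a_e$
if $\bi_n(e)\in W$, and $a'_e$ otherwise. Then $f'_{\xi_0}(z)=\varphi(U)$. Each
coordinate $e$ has at most one exceptional $j$, so
\[f'_{\xi_j}(z)=\varphi(S_j\cap U)\quad\mbox{ for all but at most $d$ values of
}j.\]
If there were no exceptions, \ref{moebius} would give $v(z)=0$. Each exception
changes the value by at most $2bc/\ell$. Hence
$\|v\|\leq2bcd/\ell<\varepsilon/2$, and
\[\Big\|f_{\xi_0}-\frac1\ell\sum_{j=1}^N c_{S_j}f_{\xi_j}\Big\|\leq
\|v\|+(1+c)\cdot\frac{\varepsilon}{2+2c}<\varepsilon.\]

2) By \ref{lower}(1), $s(\bA)\geq\kappa$. So it is enough to bound $\biort(\bA)$
and $\hd(\bA)$ from above.

Suppose that $\langle(f_\xi,f^*_\xi):\xi<\kappa^+\rangle$ is a biorthogonal
system. We may assume that $\|f^*_\xi\|\leq L$ for one integer $L$. Then each
$f_\xi$ is at distance at least $1/L$ from the span of the others, contrary to
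(1).

Suppose that $\langle y_\xi:\xi<\kappa^+\rangle\subseteq\bA$ is left--separated.
For each $\xi$ some ultrafilter contains $y_\xi$ and no later $y_\eta$.
Evaluating at it, we see that the characteristic function of $y_\xi$ is at
distance at least $1$ from the span of the later ones. This contradicts (1)
again.
\end{proof}

Putting \ref{basic}(1), \ref{preserve}, \ref{lower}, \ref{tree} and \ref{upper}
together, we obtain the main result.

\begin{theorem}
\label{main}
Assume $(\boxdot_\kappa)$, and let $\cS$ be a family of finite subsets of
$\omega$ which contains all singletons and is closed under subsets. Then a
$\kappa$--complete, cofinality preserving forcing notion adds Boolean algebras
$\bB_i$ (for $i<\omega$) of size $\kappa^{++}$ such that:
\begin{enumerate}
\item if $\{i_0,\ldots,i_{d-1}\}\notin\cS$, then
$s(\bB_{i_0}\circledast\ldots\circledast\bB_{i_{d-1}})=\kappa^{++}$,
\item if $\bA$ is a finite direct product of algebras
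$\bB_{i_0}\circledast\ldots\circledast\bB_{i_{d-1}}$ with
$\emptyset\neq\{i_0,\ldots,i_{d-1}\}\in\cS$, then
\[s(\bA)=\irr(\bA)=\hd(\bA)=\biort(\bA)=\kappa.\]
\end{enumerate}
If $\kappa=\omega$, all these algebras are superatomic. \qed
\end{theorem}

\begin{conclusion}
\label{powers}
Assume $(\boxdot_\kappa)$. In a cofinality preserving extension there are
Boolean algebras $\bA_n$ (for $0<n<\omega$) of size $\kappa^{++}$ such that
\[\irr(\bA_n^{\circledast n})=\hd(\bA_n^{\circledast n})=
\biort(\bA_n^{\circledast n})=\kappa\quad\mbox{ and }\quad
s(\bA_n^{\circledast(n+1)})=\kappa^{++}.\]
In particular $\bB=\bA_1$ satisfies
\[(\irr(\bB))^+=\kappa^+<\kappa^{++}=s(\bB\circledast\bB)=
\irr(\bB\circledast\bB).\]
If $\kappa=\omega$, the algebras are superatomic. If GCH holds in $\V$, then
$2^\kappa=\kappa^{++}$ in the extension.
\end{conclusion}

\begin{proof}
Split $\omega$ into sets $I_n$ (for $0<n<\omega$) with $|I_n|=n+1$. Let $\cS$
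consist of the finite sets which include no $I_n$, and let
$\bA_n=\prod_{i\in I_n}\bB_i$. Free products distribute over finite direct
products, so
\[\bA_n^{\circledast d}\cong\prod\{\bB_\bi:\bi\in(I_n)^d\}.\]
For $d\leq n$ this is an $\cS$--product. For $d=n+1$ one of the factors has
$\rng(\bi)=I_n\notin\cS$. Now apply \ref{main}.

Under GCH we have $|\bP|=\lambda$, and by the $\lambda$--cc there are at most
$\lambda^{\kappa^+}=\lambda$ nice names for subsets of $\kappa$. The reverse
inequality holds because $\lambda=|\bA_1|\leq2^{\irr(\bA_1)}$.
\end{proof}

\begin{remark}
\begin{enumerate}
\item By \cite[Theorem 3.1]{RS}, the irredundance of a direct product of two
algebras is the larger of their irredundances. Theorem \ref{main} shows that
for a free product it can be two cardinals higher, even when all finite free
powers of each factor have the smaller irredundance.
\item For $K=\Ult(\bA_1)$, the space $C(K)$ has no biorthogonal system of size
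$\kappa^+$, while $s(K^n)=\kappa^{++}$ for all $n>1$. So
\cite[Question 3.6]{Ko2}, which asks whether $\biort(C(K))<s(K^n)$ is
consistent, has a positive answer. Also, the equality between $s(K^n)$ and the
supremum of the sizes of $n$--supported biorthogonal systems, asked about in
\cite[Question 3.9]{Ko2}, can fail for all $n>1$ at once.
\item Compact spaces whose spread jumps from $\omega$ to $\omega_1$ at a
prescribed power were forced in \cite{BK2}. Their spaces of continuous
functions do have uncountable biorthogonal systems.
\end{enumerate}
\end{remark}

The restriction to $\kappa^{++}$ comes from \ref{goodfacts}(1), which makes the
large traces of side conditions initial segments. The following is left open
(compare \cite[Question 2.5]{Ko2}).

\begin{problem}
Is it consistent that $(\irr(\bB))^{++}<|\bB|$ for some infinite Boolean algebra
$\bB$?
\end{problem}

\section{Irredundance under Martin's Axiom}
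Todor\v{c}evi\'c proved that under MA and the negation of CH every uncountable
Boolean algebra has an uncountable irredundant set (see \cite{To2}). Koszmider
\cite[Questions 5.11, 2.6]{Ko2} asked whether MA gives $\irr(\bB)=|\bB|$, or at
least $\biort(\bB)=|\bB|$, whenever $|\bB|<2^{\aleph_0}$. We show that it does
not. We keep the notation of Section 3.

\begin{theorem}
\label{indestructible}
In $\V[G]$, let $\theta$ be a regular cardinal with $2^{<\theta}<\kappa$, and
let $\bQ$ be a $\theta$--cc forcing notion. Then $\bQ$ forces $(\star)$.
Consequently, if $\bQ$ preserves cardinals, clauses (1) and (2) of \ref{main}
remain true after forcing with $\bQ$.
\end{theorem}

\begin{proof}
Work in $\V[G]$. As $\theta<\kappa$, the forcing notion $\bQ$ preserves
$\kappa$, $\kappa^+$ and $\lambda$. Let $\bar S\in\cS^N$, and let $r\in\bQ$
force that $\langle\dot{\bar\beta}_\xi:\xi<\kappa^+\rangle$ is a sequence in
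$\lambda^m$. For each $\xi$ choose $r^\xi\geq r$ and $\bar\beta_\xi$ with
$r^\xi\forces\dot{\bar\beta}_\xi=\bar\beta_\xi$. Let $T$ be the set of sequences
of length less than $\theta$ with terms in $\{1,\ldots,N\}$, so
$|T|\leq2^{<\theta}<\kappa$. Take $\langle\xi_s:s\in T\rangle$ from \ref{tree}
and write $r_s=r^{\xi_s}$.

Being an $\bar S$--star depends only on the orders $\preceq_i$, so it is
absolute. It is therefore enough to find $s\in T$ and
$t_j\supseteq s^\frown\langle j\rangle$ in $T$ such that
$r_s,r_{t_1},\ldots,r_{t_N}$ have a common upper bound.

Suppose there are none. For $s\in T$ let $j(s)$ be the largest
$j\in\{1,\ldots,N\}$ for which one can choose
$t_{j'}\supseteq s^\frown\langle j'\rangle$ (for $1\leq j'<j$) so that $r_s$ and
these $r_{t_{j'}}$'s have a common upper bound. Let $r'_s$ be such a bound. Then
\[r'_s\mbox{ is incompatible with }r_t\mbox{ whenever }
s^\frown\langle j(s)\rangle\subseteq t\in T.\]
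This follows from the maximality of $j(s)$ if $j(s)<N$, and from our assumption
if $j(s)=N$.

Define $b:\theta\longrightarrow\{1,\ldots,N\}$ inductively by
$b(\zeta)=j(b\rest\zeta)$. For $\zeta<\zeta'<\theta$ the condition
$r'_{b\rest\zeta}$ is incompatible with $r_{b\rest\zeta'}$, and hence with the
stronger condition $r'_{b\rest\zeta'}$. This gives an antichain of size $\theta$
in $\bQ$, a contradiction.

For the last assertion, the families found in \ref{lower}(1,2) keep their
properties in any extension, and \ref{upper} applies.
\end{proof}

\begin{conclusion}
It is consistent that MA holds, $2^{\aleph_0}=\aleph_5$, and there is a Boolean
algebra $\bB$ with
\[\irr(\bB)=\biort(\bB)=\aleph_2\qquad\mbox{and}\qquad
s(\bB\circledast\bB)=|\bB|=\aleph_4.\]
\end{conclusion}

\begin{proof}
Start with $\V=\bL$ and $\kappa=\aleph_2$, and let $\bB=\bA_1$ be as in
\ref{powers}. In $\V[G]$ we have $2^{\aleph_0}=\aleph_1<\kappa$ by
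$\kappa$--completeness, and $2^{\aleph_4}=\aleph_5$ because $|\bP|=\aleph_4$. So
the usual ccc iteration forces MA and $2^{\aleph_0}=\aleph_5$ over $\V[G]$.
Apply \ref{indestructible} with $\theta=\aleph_1$.
\end{proof}

In this model every subalgebra of $\bB$ of size $\aleph_3$ also has irredundance
smaller than its size. Between this and Todor\v{c}evi\'c's theorem one cardinal
remains.

\begin{problem}
Does MA together with $2^{\aleph_0}>\aleph_2$ imply that every Boolean algebra
of size $\aleph_2$ has an irredundant subset of size $\aleph_2$?
\end{problem}

\end{document}
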